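# The adaptive TAP formula for arbitrary couplings: a dimension-free error bound for expectation propagation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The adaptive TAP approximation of Opper and Winther, known in statistics as expectation propagation (EP), predicts the partition function, mean and covariance of a model with a given interaction matrix. We prove this prediction for every Ising model of spectral width less than 1, in any external field, and for well-conditioned latent Gaussian models with log-concave likelihoods. The fixed point is unique. The error in the log-partition function is at most a constant times the sum of the cubed absolute correlations of the fixed point. The squared errors of the mean and covariance are at most a constant times the sum of their fourth powers. The constants are independent of the dimension, the exponents are optimal, and no randomness is assumed.

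## 1. The problem and previous work

Opper and Winther [1] proposed TAP equations whose Onsager term is computed from the given coupling matrix, rather than from a random ensemble. Their solutions are the fixed points of Minka's EP algorithm [2]. The derivation assumes that cavity fields are Gaussian. Opper, Paquet and Winther [3] later expanded the error in a cumulant series, which suggests that it is of third order in the correlations. The problem is to prove such a statement in high dimension for a given matrix.

The best previous results that I know of are the following.

- **Arbitrary matrices.** The naive mean-field approximation has error $o(n)$ when $\operatorname{Tr}J^2=o(n)$ (Basak and Mukherjee [4]). For strongly log-concave models its error is $O(\sum_{i\ne j}J_{ij}^2)$ (Lacker, Mukherjee and Yeung [5]). This sum has order $n$ for spin glasses. For sparse models under a spectral condition, Montanari and Ren [6] show that the limiting free energy is determined by local structure.
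- **EP.** Dehaene and Barthelmé [7] bound its error in fixed dimension, in the large-data regime.
- **Random ensembles.** For orthogonally invariant couplings at sufficiently high temperature, the limiting free energy and the TAP equations were proved in [8, 9, 10]. The preprint [11] treats the limiting free energy at all temperatures. For the Sherrington–Kirkpatrick (SK) model, fine TAP estimates are known for the random fields produced by stochastic localization [12, 13].
- **Deterministic spin glasses.** Marinari, Parisi and Ritort [14] predicted that their deterministic sine model has the high-temperature free energy of the random orthogonal model. Fan, Misiakiewicz, Wang and Wen [15] proved the replica-symmetric formula with error $o(n)$ for a class of delocalized deterministic matrices with $\|J\|<1/2$, in zero field. For a nonzero field they conjugate $J$ by random signs. See [16] for the corresponding question about algorithms.

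Here we obtain finite-$n$ inequalities for every matrix and every field under a spectral condition. For the sine model, the error $o(n)$ becomes $O(1)$.

The starting point is an idea of Katsevich and Rigollet [17]. They bound the error of Gaussian variational inference by observing that its stationarity equations cancel the first two Hermite coefficients of the remainder. The EP equations produce the same cancellation at each site, which also underlies the series in [3]. In [17] the remainder is small and can be Taylor expanded. Here it has $n$ terms of order one. We instead propagate the cancellation along a path of auxiliary measures with explicit Stein kernels.

## 2. Results

For a matrix $X$, we write $\|X\|$ for the operator norm, $\|X\|_p$ for the entrywise $\ell^p$ norm, and $\|X\|_F=\|X\|_2$. The entrywise product is $X\circ Y$, and $\operatorname{diag}X$ is the vector of diagonal entries.

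### 2.1 Log-concave models

Consider
$$\pi(dy)=Z^{-1}e^{-\sum_i\psi_i(y_i)}\,N(0,S)(dy),\qquad y\in\mathbb R^n,$$
where, for some $\kappa\ge1$,
$$0\prec S\preceq\kappa I,\qquad S_{ii}\ge1/\kappa,\qquad \psi_i\in C^2,\qquad 0\le\psi_i''\le\kappa. \tag{A}$$
This includes Gaussian process classification with logistic or probit likelihood.

Let $\lambda,b\in\mathbb R^n$, let $\Lambda$ be the diagonal matrix with entries $\lambda_i$, and suppose $S^{-1}+\Lambda\succ0$. Put $\Sigma=(S^{-1}+\Lambda)^{-1}$ and $\xi=\Sigma b$. Let $g$ be the density of $N(\xi,\Sigma)$, with marginals $g_i$. The *tilted densities* are
$$\hat\pi_i(y)=z_i^{-1}g_i(y)\exp\big(\lambda_iy^2/2-b_iy-\psi_i(y)\big).$$
The pair $(\lambda,b)$ is an *EP fixed point* if each $\hat\pi_i$ has mean $\xi_i$ and variance $\Sigma_{ii}$. Define
$$Z_{\rm EP}=\mathbb E_{N(0,S)}\big[e^{b\cdot y-y^T\Lambda y/2}\big]\prod_iz_i,\qquad \rho_{ij}=\frac{\Sigma_{ij}}{\sqrt{\Sigma_{ii}\Sigma_{jj}}}.$$

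**Theorem 1.** *Under (A) there is exactly one EP fixed point. With constants depending only on $\kappa$,*
$$|\log Z-\log Z_{\rm EP}|\lesssim\sum_{i\ne j}|\rho_{ij}|^3,$$
$$|\mathbb E_\pi y-\xi|^2+\|\operatorname{Cov}_\pi y-\Sigma\|_F^2+\sum_i{\rm TV}(\pi_i,\hat\pi_i)^2\lesssim\sum_{i\ne j}\rho_{ij}^4,$$
*where $\pi_i$ are the marginals of $\pi$. If every $\psi_i$ is even, the exponent $3$ can be replaced by $4$.*

The right-hand sides can be computed from the output of EP.

### 2.2 Ising models

For symmetric $J$ and $h\in\mathbb R^n$, let
$$Z(J,h)=\sum_{\sigma\in\{\pm1\}^n}e^{\sigma^TJ\sigma/2+h\cdot\sigma}.$$
The *adaptive TAP equations*, for $m\in(-1,1)^n$ and $V\in\mathbb R^n$, are
$$m_i=\tanh\big(h_i+(Jm)_i-V_im_i\big),\qquad \chi:=(\Theta-J)^{-1}\succ0,\qquad \chi_{ii}=v_i. \tag{TAP}$$
Here $v_i=1-m_i^2$, and $\Theta$ is diagonal with entries $\Theta_i=V_i+1/v_i$. For $i\ne j$ put $R_{ij}=\chi_{ij}/(v_iv_j)$. To first order in $J$, this equals $J_{ij}$.

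Let $H(m_i)$ be the entropy of a spin with mean $m_i$. For a positive definite correlation matrix $P$, define
$$\mathcal F(m,P)=\frac12\sum_{i,j}J_{ij}\big(m_im_j+\sqrt{v_iv_j}\,P_{ij}\big)+h\cdot m+\sum_iH(m_i)+\frac12\log\det P.$$

**Theorem 2.** *Suppose $\lambda_{\max}(J)-\lambda_{\min}(J)\le w<1$. For every $h$, (TAP) has exactly one solution. It gives the maximizer of $\mathcal F$, with $P$ the correlation matrix of $\chi$. With constants depending only on $w$,*
$$|\log Z(J,h)-\max\mathcal F|\lesssim\sum_{i\ne j}|R_{ij}|^3,\qquad |\mathbb E\sigma-m|^2+\|\operatorname{Cov}\sigma-\chi\|_F^2\lesssim\sum_{i\ne j}R_{ij}^4.$$
*If $h=0$, the exponent $3$ can be replaced by $4$.*

**Corollary 3 (deterministic couplings).** *Let $J$ be as in Theorem 2. Choose $z$ with $\kappa^{-1}I\preceq zI-J\preceq\kappa I$, and put $G=(zI-J)^{-1}$. Then*
$$\log Z(J,0)=n\log2+\tfrac n2(z-1)+\tfrac12\log\det G+O_{w,\kappa}\Big(\sum_i(G_{ii}-1)^2+\sum_{i\ne j}G_{ij}^4\Big).$$
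*In particular, let $\Omega$ be symmetric and orthogonal, let $0<\beta<1/2$, and put $z=(1+\sqrt{1+4\beta^2})/2$. Then*
$$\log Z(\beta\Omega,0)=n\Big(\log2+\frac{z-1}2-\frac{\log z}4\Big)+\frac{\operatorname{Tr}\Omega}2\operatorname{artanh}\frac\beta z+O_\beta\big(n\max_{i,j}\Omega_{ij}^2\big).$$

The last error is $O(1)$ for the sine matrix and for normalized symmetric Hadamard and conference matrices.

Call a random symmetric matrix $X$ *$\kappa$-regular* if its law is invariant under conjugation by diagonal sign matrices and
$$\mathbb P(|F(X)-\mathbb EF(X)|\ge r)\le2e^{-nr^2/\kappa}$$
for all $r>0$ and all $F$ that are 1-Lipschitz in Frobenius norm.

**Corollary 4 (all fields simultaneously).** *Let $J$ be $\kappa$-regular, with spectrum in a fixed interval of length $w<1$. With probability at least $1-e^{-n}$, for all $h\in\mathbb R^n$,*
$$|\log Z(J,h)-\max\mathcal F|\lesssim\sqrt n,\qquad|\mathbb E\sigma-m|^2+\|\operatorname{Cov}\sigma-\chi\|_F^2\lesssim1.$$
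*Likewise, if $S$ is $\kappa$-regular and satisfies (A), then with the same probability the two errors in Theorem 1 are $O(\sqrt n)$ and $O(1)$ for all admissible $\psi_i$. The constants depend only on $w$ and $\kappa$.*

Thus the field may depend on the disorder. The corollary covers Haar conjugates of a fixed matrix. It also covers SK at $\beta<1/4$: clipping the spectrum is 1-Lipschitz, and changes the matrix with exponentially small probability.

**Scope.** The exponents and the threshold $w=1$ cannot be improved in general (Section 10). Particular ensembles, including SK, are understood at lower temperatures than those covered here. I do not prove convergence of the EP iteration.

## 3. Normal form

A density $e^{-U}$ with $0<\alpha\le U''\le\alpha'$ has variance in $[1/\alpha',1/\alpha]$, by the Cramér–Rao and Brascamp–Lieb inequalities.

Fix an EP fixed point. The potential of $\hat\pi_i$ has second derivative $1/\Sigma_{ii}-\lambda_i+\psi_i''$, and its variance is $\Sigma_{ii}$. The upper bound on the variance forces $\lambda_i\ge0$. Then $\Sigma\preceq(\kappa^{-1}I+\Lambda)^{-1}$ gives $1/\Sigma_{ii}-\lambda_i\ge1/\kappa$, and the lower bound on the variance forces $\lambda_i\le\sup\psi_i''$. Hence
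$$0\le\lambda_i\le\sup\psi_i''\le\kappa,\qquad S/(1+\kappa^2)\preceq\Sigma\preceq S. \tag{1}$$

Set $x_i=(y_i-\xi_i)/\sqrt{\Sigma_{ii}}$. In these coordinates $g$ becomes $N(0,C)$, where $C=I+A$, $A_{ii}=0$, and $A_{ij}=\rho_{ij}$ for $i\ne j$. The density $\hat\pi_i$ becomes a density $q_i=e^{-U_i}$ with mean $0$ and variance $1$. Equivalently, the ratio of $q_i$ to the standard Gaussian has vanishing first and second Hermite coefficients.

Put $a_i=1-\Sigma_{ii}\lambda_i\le1$. By (1), after replacing $\kappa$ by $\kappa^2(1+\kappa^2)$,
$$a_i\le U_i''\le\kappa,\qquad C^{-1}\succeq B, \tag{2}$$
where $B$ is diagonal with entries $1-a_i+1/\kappa$.

From now on, a family indexed by sites, such as $a=(a_i)$, denotes a diagonal matrix when it appears in a matrix expression. The diagonal of $C\preceq B^{-1}$ shows that $B\preceq I$, so $a_i\ge1/\kappa$. Also $\|C\|\le\kappa$.

For $t\in[0,1]$ let $C_t=I+tA$ and $K_t=I-C_t^{-1}$. Since $C_t=(1-t)I+tC\preceq B^{-1}$,
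$$a-K_t\succeq I/\kappa. \tag{3}$$

The definitions give
$$Z\pi=Z_{\rm EP}\,g\prod_i(\hat\pi_i/g_i). \tag{4}$$
So, with $\mathcal R=Z/Z_{\rm EP}$, the density of $x$ under $\pi$ is
$$\mu(x)=\mathcal R^{-1}(\det C)^{-1/2}e^{x^TK_1x/2}\prod_iq_i(x_i).$$
By (2) and (3), $\mu$ is $1/\kappa$-strongly log-concave.

**Lemma 5.** *Let $q=e^{-U}$ be one of the $q_i$, let $a=a_i$, and define its Stein kernel $\tau(x)=q(x)^{-1}\int_x^\infty yq(y)\,dy$. Then*
$$1/\kappa\le\tau\le1/a,\qquad \mathbb E_q\tau=1,\qquad\tau'=\tau U'-x,\qquad|\tau'|+|\tau''|\lesssim1.$$
*If $\eta$ is bounded and continuous with $\mathbb E_q\eta=0$, there is $\varphi\in C^1$ such that*
$$\eta=x\varphi-\tau\varphi',\qquad|\varphi|+|\varphi'|\lesssim\|\eta\|_\infty.$$

*Proof.* For $X\sim q$, we have $\tau(x)q(x)=\operatorname{Cov}(X,1_{X>x})$ and $q(x)=\operatorname{Cov}(U'(X),1_{X>x})$. The functions $U'(y)-ay$ and $\kappa y-U'(y)$ are nondecreasing, so they correlate nonnegatively with $1_{X>x}$. This gives the bounds on $\tau$. Differentiation gives the formula for $\tau'$, and integration by parts gives $\mathbb E_q\tau=\mathbb EX^2=1$.

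For centered $\eta$, put $s_\eta(x)=q(x)^{-1}\int_x^\infty\eta q$, so that $U's_\eta-s_\eta'=\eta$. To the right of the mode,
$$\frac1{q(x)}\int_x^\infty q\le\int_0^\infty e^{-U'(x)r-ar^2/2}dr\le\min\Big(\frac1{U'(x)},\sqrt{\frac\pi{2a}}\Big).$$
To the left of the mode, use $\int_x^\infty\eta q=-\int_{-\infty}^x\eta q$. Thus $|s_\eta|$, $|U's_\eta|$ and $|s_\eta'|$ are all $O(\|\eta\|_\infty)$.

Now $(\tau'q)'=(\tau U''-1)q$, and $\tau'q$ vanishes at $\pm\infty$. Hence $1-\tau U''$ is centered and $\tau'=s_{1-\tau U''}$. This bounds $\tau'$ and $\tau''$. Finally, take $\varphi=s_\eta/\tau$. ∎

## 4. A path with an exact Stein kernel

Write $\tau_i=\tau_i(x_i)$ and $d_i=\tau_i-1$. The Hermite cancellation now reads $\mathbb E_{q_i}d_i=0$. Define
$$\Gamma=(\tau^{-1}-K_t)^{-1}.$$
By (3) and Lemma 5, $0\prec\Gamma\preceq\kappa I$. Direct multiplication gives $\tau\Gamma^{-1}C_t=I-t\,dA$. We may therefore define
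$$W=A(I-t\,dA)^{-1},\qquad N=WdW,\qquad M=W+tN,$$
$$L=\log\det(I-t\,dA)=\log\det\tau+\log\det C_t-\log\det\Gamma,\qquad T=\operatorname{Tr}(dW).$$
Since $(I-t\,dA)^{-1}=I+t\,dW$,
$$\Gamma=C_t(I+t\,dW)\tau=\tau+t\,\tau W\tau. \tag{5}$$
Thus $W$ is symmetric and $tW$ is bounded. The identity $W=A(I+t\,dW)$ then shows that $W$, $N$ and $M$ have operator norm $O(1)$, uniformly in $t$ and $x$.

Let $D_k=\partial/\partial d_k$. On functions of $d$ we have $\partial_{x_k}=\tau_k'D_k$. Differentiating the inverse gives
$$\begin{gathered}
\partial_tW=N,\qquad D_kW_{ij}=tW_{ik}W_{kj},\\
D_kN_{ij}=W_{ik}W_{kj}+tW_{ik}N_{kj}+tN_{ik}W_{kj},\\
\partial_tL=-T,\qquad D_kL=-tW_{kk},\qquad D_kT=M_{kk}.
\end{gathered}\tag{6}$$

Our auxiliary probability measure is $\nu_t=p_t/Y_t$, where
$$p_t(x)=e^{L}(\det C_t)^{-1/2}e^{x^TK_tx/2}\prod_iq_i(x_i),\qquad Y_t=\int p_t.$$
Thus $Y_0=1$ and $\nu_1\propto e^L\mu$. Through Section 6, an unmarked $\mathbb E$ is expectation under $\nu_t$. For a fixed model, $p_t$ has Gaussian tails uniformly in $t$, by (3). This justifies the integrations by parts and differentiations below.

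The next lemma is an explicit instance of the link between moment maps, Poincaré inequalities and Stein kernels developed by Klartag [18] and Fathi [19].

**Lemma 6.** *Let $F\in C^1$, with $F$ and $\nabla F$ of polynomial growth. Then*
$$\mathbb E[xF]=\mathbb E[\Gamma\nabla F], \tag{7}$$
$$\mathbb E|F-\mathbb EF|^p\lesssim\mathbb E|\nabla F|^p\qquad(2\le p\le4). \tag{8}$$
*If $\eta,\varphi$ are as in Lemma 5 at site $j$, then*
$$\mathbb E[\eta(x_j)F]=\mathbb E[\varphi(x_j)(\Gamma\nabla F)_j]+t\,\mathbb E[\tau_j^2\varphi'(x_j)W_{jj}F]. \tag{9}$$

*Proof.* Using $U_i'=(x_i+\tau_i')/\tau_i$, we get
$$\nabla\log p_t=-\Gamma^{-1}x-\nabla\log\det\Gamma.$$
Also $\partial_{x_k}\Gamma_{ij}=\Gamma_{ik}\Gamma_{kj}\tau_k'/\tau_k^2$, so $\sum_k\partial_{x_k}\Gamma_{ik}=(\Gamma\nabla\log\det\Gamma)_i$. Therefore $\sum_k\partial_{x_k}(\Gamma_{ik}p_t)=-x_ip_t$, which proves (7).

The matrix $\Gamma^{-1}=\tau^{-1}-K_t$ is the Hessian of a strongly convex function $\Psi$. Change variables to $\tilde x=\nabla\Psi(x)$. The new density is proportional to $p_t\det\Gamma$. Its logarithm has gradient $-x$ and Hessian $-\Gamma$ with respect to $\tilde x$.

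The Brascamp–Lieb inequality states that $\operatorname{Var}F\le\mathbb E[\nabla F^T(\nabla^2U)^{-1}\nabla F]$ under a density $e^{-U}$ with $\nabla^2U\succ0$. Applied in $\tilde x$, it gives $\operatorname{Var}F\le\mathbb E[\nabla_xF^T\Gamma\nabla_xF]$. This proves (8) for $p=2$. For $2<p\le4$ and centered $F$, apply that case to $|F|^{p/2}$ to obtain
$$\mathbb E|F|^p\lesssim\mathbb E[|F|^{p-2}|\nabla F|^2]+(\mathbb EF^2)^{p/2}.$$
Young's inequality and the case $p=2$ give (8).

For (9), apply the $j$th coordinate of (7) to $\varphi(x_j)F$, and use $\Gamma_{jj}-\tau_j=t\tau_j^2W_{jj}$. ∎

Put $u_k=\tau_k\tau_k'$. For a function $f(t,d)$, define
$$\mathcal Lf=\partial_tf+\frac12\sum_{k,l}u_ku_lM_{kl}D_kD_lf.$$

**Lemma 7.** *We have $\frac{d}{dt}\log Y_t=-\frac12\mathbb ET$. If $f$ is $C^2$ near the closure of the range of $(t,d)$, then*
$$\Big|\frac d{dt}\mathbb Ef-\mathbb E\mathcal Lf\Big|\lesssim\mathbb E|\operatorname{diag}M|^2+\mathbb E|Df|^2. \tag{10}$$

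*Proof.* Write $\dot K=\partial_tK_t$. By (5), $\Gamma\dot K\Gamma=\partial_t\Gamma=\tau M\tau$. The formula for $L$ gives
$$2\,\partial_t\log p_t=x^T\dot Kx-\operatorname{Tr}(\dot K\Gamma)-T.$$
Since $\mathbb Exx^T=\mathbb E\Gamma$ by (7), the first assertion follows.

Let $F(x)=f(t,d(x))$. Two applications of (7) give
$$\begin{aligned}
\mathbb E\big[F\,(x^T\dot Kx-\operatorname{Tr}\dot K\Gamma)\big]
&=\mathbb E[x^T\dot K\Gamma\nabla F]\\
&=\mathbb E\langle\tau M\tau,\nabla^2F\rangle+\mathbb E\sum_l\tau_l'M_{ll}(\Gamma\nabla F)_l.
\end{aligned}$$
As $\partial_{x_l}T=\tau_l'M_{ll}$, we obtain
$$\frac d{dt}\mathbb Ef=\mathbb E\partial_tf+\tfrac12\mathbb E\langle\tau M\tau,\nabla^2F\rangle+\tfrac12\mathbb E[\nabla T^T\Gamma\nabla F]-\tfrac12\operatorname{Cov}(T,F).$$
By (8), the last two terms are bounded by the right side of (10). Finally,
$$\partial_{x_k}\partial_{x_l}F=\tau_k'\tau_l'D_kD_lf+\delta_{kl}\tau_k''D_kf.$$
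The first part gives the second-order term of $\mathcal L$. The contribution of the second part is bounded by the right side of (10). ∎

## 5. The main estimate

For $p\in\{3,4\}$, let
$$f_p=\|W\|_p^p+|\operatorname{diag}W|^2,\qquad\Phi_p(t)=\mathbb Ef_p.$$
Then $f_4\lesssim f_3$ and $\Phi_p(0)=\|A\|_p^p$. We will show that $\Phi_p$ grows by at most a constant factor.

We use two elementary bounds. If $X$ is symmetric and $\|X\|\lesssim1$, then $X\circ X$ has bounded row and column sums, so it acts boundedly on every $\ell^r$. Hence
$$\|(W\circ W)(X\circ X)\|_{p/2}\lesssim\|W\|_p^2. \tag{11}$$
By (5), we also have
$$\|\Gamma\circ X\|_F^2\lesssim\|W\|_4^4+\|X\|_4^4+|\operatorname{diag}X|^2. \tag{12}$$

From now on, $\varphi_j$ is the function given by Lemma 5 for $\eta=d_j$, and $\varepsilon_j=t\tau_j^2\varphi_j'W_{jj}$. Note that $\|\varepsilon\|_F^2\lesssim f_4$.

**Lemma 8.** *For $X\in\{W,N,M\}$, we have $\mathbb E\|X\|_p^p\lesssim\Phi_p$ and $\mathbb E|\operatorname{diag}X|^2\lesssim\Phi_4$.*

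*Proof.* It suffices to treat $N$. Apply (9) to each term of $N_{il}=\sum_jd_jW_{ij}W_{jl}$. By (6),
$$\mathbb EN=\mathbb E\big[W\varepsilon W+tW\varphi(\Gamma\circ W)\tau'W+tW\tau'(\Gamma\circ W)\varphi W\big].$$
Thus $\|\mathbb EN\|_F^2\lesssim\Phi_4$ by (12). The entries of $N$ are bounded, so also $\|\mathbb EN\|_p^p\lesssim\Phi_4\lesssim\Phi_p$.

For the fluctuations, (6) gives
$$|\nabla N_{ij}|^2\lesssim\sum_k\big(W_{ik}^2W_{kj}^2+W_{ik}^2N_{kj}^2+N_{ik}^2W_{kj}^2\big).$$
By (8) and (11), $\mathbb E\|N-\mathbb EN\|_p^p\lesssim\Phi_p$. This proves the first assertion. Taking $i=j$ in the same bound gives
$$\sum_i\operatorname{Var}N_{ii}\lesssim\mathbb E(\|W\|_4^4+\|N\|_4^4)\lesssim\Phi_4.$$
Together with the bound on $\|\mathbb EN\|_F$, this proves the second. ∎

**Proposition 9.** *For $p\in\{3,4\}$ and $t\in[0,1]$, we have $\Phi_p(t)\lesssim\|A\|_p^p$.*

*Proof.* Write $f_p=\sum_{i,j}\omega_{ij}(W_{ij})$, where $\omega_{ij}(r)=|r|^p+\delta_{ij}r^2$. Let $\Xi_{ij}=\omega_{ij}'(W_{ij})$. Since $2p-2\ge4$, we have $\|\Xi\|_F^2\lesssim f_4$. By (6),
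$$\partial_tf_p=\langle\Xi,N\rangle,\qquad D_kf_p=t(W\Xi W)_{kk},$$
$$D_kD_lf_p=2t^2W_{kl}(W\Xi W)_{kl}+t^2\sum_{i,j}\omega_{ij}''(W_{ij})W_{ik}W_{jk}W_{il}W_{jl}.$$
In particular $|Df_p|^2\lesssim f_4$, so the error in (10) is $O(\Phi_4)$ by Lemma 8.

There are three terms in $\mathcal Lf_p$. By Young's inequality, the time derivative satisfies
$$|\langle\Xi,N\rangle|\lesssim f_p+\|N\|_p^p+|\operatorname{diag}N|^2.$$
The first part of $D_kD_lf_p$ contributes at most a constant times
$$\|M\circ W\|_F\|\Xi\|_F\lesssim\|M\|_4^4+f_4.$$
For the second part, fix $i,j$. The sum over $k,l$ is the quadratic form of the bounded matrix $uMu$ at the vector $(W_{ik}W_{jk})_k$. The total contribution is therefore at most a constant times
$$\sum_{i,j}(|W_{ij}|^{p-2}+\delta_{ij})\sum_kW_{ik}^2W_{jk}^2\le\|W\|_p^{p-2}\|(W\circ W)^2\|_{p/2}+\|W\|_4^4\lesssim f_p,$$
by Hölder's inequality and (11).

Taking expectations and using Lemma 8 gives $|\Phi_p'|\lesssim\Phi_p$. Grönwall's inequality finishes the proof. ∎

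## 6. The error bounds in Theorem 1

### Comparison with the true measure

Write $\nu=\nu_1$. Then $d\nu/d\mu=e^L\mathcal R/Y_1$, and $|\nabla L|\lesssim|\operatorname{diag}W|$. A $1/\kappa$-strongly log-concave measure $\mu$ satisfies the logarithmic Sobolev and Talagrand inequalities [20]:
$${\rm KL}(\nu\|\mu)\le\frac\kappa2\,\mathbb E_\nu\Big|\nabla\log\frac{d\nu}{d\mu}\Big|^2,\qquad \mathcal W_2(\nu,\mu)^2\le2\kappa\,{\rm KL}(\nu\|\mu).$$
Proposition 9 therefore gives
$${\rm KL}(\nu\|\mu)+\mathcal W_2(\nu,\mu)^2\lesssim\|A\|_4^4. \tag{13}$$

### The partition function

Let $\ell(t)=\log Y_t-\mathbb EL$. Then $\ell(0)=0$ and
$$\log\mathcal R=\ell(1)+{\rm KL}(\nu\|\mu).$$
We have $D_kD_lL=-t^2W_{kl}^2$. Lemmas 7 and 8 give
$$\ell'(t)=\frac12\mathbb ET+\frac{t^2}2\mathbb E\sum_{k,l}u_ku_lM_{kl}W_{kl}^2+O(\Phi_4). \tag{14}$$
Apply (9) to each term of $T=\sum_ld_lW_{ll}$, and then use (5):
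$$\mathbb ET=t^2\,\mathbb E\sum_{k,l}u_k\varphi_l\tau_lW_{kl}^3+O(\Phi_4). \tag{15}$$
By Hölder's inequality and Lemma 8, $|\ell'|\lesssim\Phi_3$. Hence $|\log\mathcal R|\lesssim\|A\|_3^3$.

### The even case

If the $\psi_i$ are even, uniqueness (Section 7) gives $b=0$, so the $q_i$ are even. Then $u_k$ is odd, and hence centered under $q_k$. The sums in (14) and (15) are bounded linear combinations of expressions
$$\mathbb E\sum_ku_kF_k,\qquad F_k=\sum_lc_l(x_l)X_{kl}W_{kl}^2,$$
where $X\in\{W,N\}$ and $|c_l|+|c_l'|\lesssim1$.

Apply (9) with $\eta=u_k$. Since $F_k^2\lesssim\sum_lW_{kl}^4$, the last terms in (9) sum to $O(\Phi_4)$. It remains to bound a sum of the quantities $(\Gamma\nabla F_k)_k$ with bounded weights.

- When the derivative falls on $c_l$, the sum is $O(\|\Gamma\circ W\|_F\|X\circ W\|_F)$.
- When $\partial_{x_r}$ falls on one of the three matrix entries, (6) replaces that entry by terms $\tau_r'X'_{kr}X''_{rl}$, possibly multiplied by $t$, with $X',X''\in\{W,N\}$. Summing against $\Gamma_{kr}$ produces the matrix $(\Gamma\circ X')\tau'X''$. The total is $O\big(\|\Gamma\circ X'\|_F(\|X\circ W\|_F+\|W\circ W\|_F)\big)$.

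Each has expectation $O(\Phi_4)$ by (12) and Lemma 8. Thus $|\log\mathcal R|\lesssim\|A\|_4^4$.

### Mean and covariance

Set $t=1$. By (7), $\nu$ has mean zero and covariance $\mathbb E\Gamma$. By (5), $\Gamma-C=C(d+dW\tau)$. Identity (9) gives
$$\mathbb E[d+dW\tau]=\mathbb E\big[\big(\varepsilon+\varphi(\Gamma\circ W)\tau'\big)(I+W\tau)\big].$$
Consequently $\|\operatorname{Cov}_\nu-C\|_F^2\lesssim\Phi_4(1)$.

Both $\mu$ and $\nu$ have covariance at most $\kappa I$. If $X'$ is centered with such a covariance, then $\|\mathbb E[XX'^T]\|_F^2\le\kappa\,\mathbb E|X|^2$ for any random vector $X$, by Cauchy–Schwarz in each row. Apply this to
$$XX^T-X'X'^T=(X-X')X^T+X'(X-X')^T$$
for the centered versions of an optimal coupling. We obtain $\|\operatorname{Cov}_\mu-\operatorname{Cov}_\nu\|_F\le2\sqrt\kappa\,\mathcal W_2(\mu,\nu)$. With (13), this proves
$$|\mathbb E_\mu x|^2+\|\operatorname{Cov}_\mu-C\|_F^2\lesssim\|A\|_4^4.$$

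### Marginals

Take $F=e^{-L}$ in (9). For bounded continuous $\eta$ centered under $q_j$, this gives
$$|\mathbb E_\mu\eta(x_j)|\lesssim\|\eta\|_\infty\,\mathbb E_\mu\big[|(\Gamma\nabla L)_j|+|W_{jj}|\big].$$
Hence $\sum_j{\rm TV}(\mu_j,q_j)^2\lesssim\mathbb E_\mu|\operatorname{diag}W|^2$. The map $x\mapsto\operatorname{diag}W$ has bounded Jacobian $(W\circ W)\tau'$. The last expectation is therefore $O(\Phi_4(1)+\mathcal W_2(\mu,\nu)^2)=O(\|A\|_4^4)$.

Since $\Sigma_{ii}\le\kappa$, returning to the coordinates $y$ proves all the bounds in Theorem 1.

## 7. Existence and uniqueness of the fixed point

We show that every fixed point is nondegenerate and then deform the model to a Gaussian.

**A variance bound.** For a quadratic polynomial $\eta$ centered under $q_i$,
$$\mathbb E_{q_i}\eta^2\le\frac{(\mathbb E_{q_i}\eta')^2}{a_i}+\frac{\operatorname{Var}_{q_i}\eta'}{2a_i}. \tag{16}$$
The proof follows Cordero-Erausquin, Fradelizi and Maurey [21]. Let $s=s_\eta$ as in the proof of Lemma 5; it grows at most polynomially. Under $q_i$, integration by parts gives $\mathbb E\eta^2=\mathbb E\eta's=\mathbb E[s'^2+U_i''s^2]$. The Poincaré inequality $\mathbb Es'^2\ge a_i\operatorname{Var}s$ then yields
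$$\mathbb E\eta^2\le2\mathbb E\eta's-2a_i\operatorname{Var}s-a_i(\mathbb Es)^2.$$
Completing the square separately for the constant and centered parts of $s$ proves (16).

**Nondegeneracy.** At a fixed point, consider the $2n$ statistics $x_i$ and $(x_i^2-1)/\sqrt2$. Their covariance under $N(0,C)$ is $\mathsf C=C\oplus(C\circ C)$. By the Schur product theorem, $C\circ C\preceq C\circ B^{-1}=B^{-1}$. Thus $\mathsf C^{-1}\succeq B\oplus B$. By (16), their covariance $\mathsf Q$ under $\prod_iq_i$ satisfies $\mathsf Q^{-1}\succeq a\oplus a$.

Keep these coordinates fixed. Perturbing $(\lambda,b)$ is equivalent to tilting $g$ by these statistics, with some coefficient vector $\theta\in\mathbb R^{2n}$. To first order, their means under $g$ change by $\mathsf C\theta$. The natural parameters of the marginals $g_i$ also change by $\mathsf C\theta$, because the two statistics at each site are orthonormal. The natural parameters of the $\hat\pi_i$ therefore change by $(\mathsf C-I)\theta$.

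The Jacobian of the moment-matching equations is thus
$$\mathsf C-\mathsf Q(\mathsf C-I)=\mathsf Q(\mathsf Q^{-1}+\mathsf C^{-1}-I)\mathsf C.$$
The middle factor is at least $I/\kappa$, so the Jacobian is invertible.

**Continuation.** Replace $\psi_i$ by $\alpha\psi_i$, for $\alpha\in[0,1]$. Bound (1) controls $\lambda$ and $\Sigma$ at all fixed points. The score of $\hat\pi_i$ has mean zero, so
$$(S^{-1}\xi)_i=b_i-\lambda_i\xi_i=-\alpha\,\mathbb E_{\hat\pi_i}\psi_i'=-\alpha\psi_i'(\xi_i)+O(1).$$
Multiply by $\xi_i$, sum over $i$, and use $\xi_i\psi_i'(\xi_i)\ge\xi_i\psi_i'(0)$. This gives $|\xi|^2\lesssim\sum_i|\xi_i|(1+|\psi_i'(0)|)$, which bounds $\xi$ and $b$ uniformly in $\alpha$.

The set of solutions $(\alpha,\lambda,b)$ is therefore compact. The equations are smooth near it, because $1/\Sigma_{ii}-\lambda_i\ge1/\kappa$. By the implicit function theorem, the number of solutions is finite and locally constant in $\alpha$. At $\alpha=0$, (1) and the last display give the single solution $\lambda=b=0$. This completes the proof of Theorem 1. ∎

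## 8. Proof of Theorem 2

Adding $cI$ to $J$ adds $cn/2$ to both $\log Z(J,h)$ and $\mathcal F$. In (TAP), it adds $c$ to each $V_i$ and leaves $m$ and $\chi$ unchanged. We may therefore assume
$$\zeta I\preceq J\preceq(1-\zeta)I,\qquad\zeta=(1-w)/2.$$

**A maximizer solves (TAP).** The functional $\mathcal F$ attains its maximum over $m\in[-1,1]^n$ and $P\succ0$, because $\log\det P\to-\infty$ at singular $P$. Suppose $v_i=0$ at a maximizer. Row $i$ of $P$ then enters only through the determinant, so its off-diagonal entries vanish. For this $P$, the functional is a polynomial in $m_i$ plus $H(m_i)$. Such a function cannot be maximal at $m_i=\pm1$. So the maximizer is interior.

Put $\chi_{ij}=\sqrt{v_iv_j}P_{ij}$. Stationarity in $P$ says that $\Theta:=\chi^{-1}+J$ is diagonal. With $V_i=\Theta_i-1/v_i$, we have
$$(J\chi)_{ii}=V_iv_i. \tag{17}$$
Stationarity in $m_i$ says $\operatorname{artanh}m_i=h_i+(Jm)_i-m_i(J\chi)_{ii}/v_i$. These are the equations (TAP).

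**A solution of (TAP) gives an EP fixed point.** We use the Hubbard–Stratonovich transform, as in [22]. Given $\sigma$, let $y\sim N(J\sigma,J)$. The law of $y$ is
$$\pi(dy)=Z(J,h)^{-1}\prod_i2\cosh(y_i+h_i)\,N(0,J)(dy).$$
It satisfies (A) with $\kappa=1/\zeta$, $S=(J^{-1}-I)^{-1}$ and $\psi_i(y)=y^2/2-\log(2\cosh(y+h_i))$.

Given any solution of (TAP), set $\xi=Jm$ and
$$\Sigma=J+J\chi J=J\chi\Theta=\Theta\chi\Theta-\Theta.$$
Then $\Sigma^{-1}=J^{-1}-\Theta^{-1}$. This corresponds to $\lambda_i=1-1/\Theta_i$ and $b=m-\Theta^{-1}\xi$. Also $\Theta_i>0$ and $\Sigma_{ii}=V_iv_i\Theta_i$, so $V_i>0$.

Put $c_i=\xi_i-V_im_i$. We have
$$\frac1{\Sigma_{ii}}+\frac1{\Theta_i}=\frac1{V_i},\qquad\frac{\xi_i}{\Sigma_{ii}}-b_i=\frac{c_i}{V_i}.$$
It follows that
$$\hat\pi_i(dy)=\frac{\cosh(y+h_i)}{e^{V_i/2}\cosh(c_i+h_i)}\,N(c_i,V_i)(dy).$$
By (TAP), this is the mixture of $N(c_i\pm V_i,V_i)$ with weights $(1\pm m_i)/2$. Its mean is $\xi_i$, and its variance is $V_i+V_i^2v_i=\Sigma_{ii}$. So we have an EP fixed point. Since $(\xi,\Sigma)$ determines $(m,\chi)$, the solution of (TAP) is unique.

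**The free energies agree.** Evaluate (4) at $y=\xi$. This gives
$$\begin{aligned}
\log Z(J,h)-\log\mathcal R={}&-\tfrac12m^TJm+\tfrac12\log\frac{\det\Sigma}{\det J}\\
&+\sum_i\Big[\log(2\cosh(c_i+h_i))+\tfrac12V_i(1+m_i^2)-\tfrac12\log\frac{\Sigma_{ii}}{V_i}\Big].
\end{aligned}$$
The determinant term and the last logarithms combine to $\frac12\log\det P$. Moreover, $\log(2\cosh(c_i+h_i))=H(m_i)+m_i(c_i+h_i)$. The right side is therefore
$$\tfrac12m^TJm+h\cdot m+\sum_iH(m_i)+\tfrac12\sum_iV_iv_i+\tfrac12\log\det P.$$
By (17), this equals $\mathcal F(m,P)=\max\mathcal F$.

**Transfer of the bounds.** By (1), $J\preceq\Sigma\preceq I/\zeta$. Also $0<V_i\le\Sigma_{ii}$. For $i\ne j$,
$$\Sigma_{ij}=(1+V_iv_i)(1+V_jv_j)R_{ij}.$$
Thus $|\rho_{ij}|$, $|\Sigma_{ij}|$ and $|R_{ij}|$ are comparable, with constants depending only on $w$. Finally,
$$\mathbb Ey-\xi=J(\mathbb E\sigma-m),\qquad\operatorname{Cov}y-\Sigma=J(\operatorname{Cov}\sigma-\chi)J.$$
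Theorem 1 now gives the stated bounds. If $h=0$, the $\psi_i$ are even. ∎

## 9. Proofs of the corollaries

**Proof of Corollary 3.** Shift $J$ as in Section 8, and shift $z$ by the same amount. Uniqueness and symmetry give $m=0$, so $\chi_{ii}=1$. The bounds in Section 8 show that $\chi$ and $\chi^{-1}$ have bounded norm.

For diagonal $\Theta'\succ J$, define the convex function
$$e(\Theta')=\operatorname{Tr}\Theta'-n-\log\det(\Theta'-J).$$
Its gradient vanishes at $\Theta$, and $\max\mathcal F=n\log2+e(\Theta)/2$ by (17).

Let $\Delta=\Theta-zI$ and $r_i=G_{ii}-1$. Since $G-\chi=\chi\Delta G$,
$$\sum_i\Delta_{ii}r_i=\operatorname{Tr}(\Delta\chi\Delta G)\gtrsim\|\Delta\|_F^2.$$
Hence $\|\Delta\|_F+\|G-\chi\|_F\lesssim|r|$. By convexity,
$$0\le e(zI)-e(\Theta)\le\sum_i\Delta_{ii}r_i\lesssim|r|^2.$$
The entries of $G-\chi$ are bounded, so $\sum_{i\ne j}\chi_{ij}^4\lesssim\sum_{i\ne j}G_{ij}^4+|r|^2$. Theorem 2 gives the first formula.

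For $J=\beta\Omega$, the stated $z$ satisfies $z^2-\beta^2=z$, so $G=I+(\beta/z)\Omega$. Therefore
$$\log\det G=-\tfrac n2\log z+\operatorname{Tr}\Omega\,\operatorname{artanh}(\beta/z).$$
Since $\|\Omega\|_F^2=n$, both error sums are at most $n\max_{i,j}\Omega_{ij}^2$. ∎

**Proof of Corollary 4.** The map $J\mapsto S$ in Section 8 is Lipschitz and commutes with conjugation by signs. So it suffices to treat regular $S$. Write $\Sigma(S,\Lambda)=(S^{-1}+\Lambda)^{-1}$, and let $[X]$ be the $\ell^4$ norm of the off-diagonal entries of $X$. We claim that, with probability at least $1-e^{-n}$,
$$\sup_{\lambda\in[0,\kappa]^n}[\Sigma(S,\Lambda)]\lesssim1. \tag{18}$$

The derivative of $\Sigma$ in $S$ is $\dot S\mapsto(I-\Sigma\Lambda)\dot S(I-\Lambda\Sigma)$. Its derivative in $\Lambda$ is $\dot\Lambda\mapsto-\Sigma\dot\Lambda\Sigma$. Thus, if $\|\Lambda-\Lambda'\|\le\delta$, the increment
$$X=\Sigma(S,\Lambda)-\Sigma(S,\Lambda')$$
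is an $O(\delta)$-Lipschitz function of $S$ in Frobenius norm, on the convex set $0\prec S\preceq\kappa I$.

By sign invariance, its off-diagonal entries have mean zero. Concentration gives $\mathbb EX_{ij}^4\lesssim\delta^4/n^2$, so $\mathbb E[X]\lesssim\delta$ for the norm $[X]$. Applying concentration to this norm, there is a constant $c$ such that
$$\mathbb P\big([X]>c\,\delta\sqrt k\big)\le e^{-10kn}\qquad(k\ge1).$$
The same holds for $X=S$ with $\delta=1$.

Let $\Lambda_0=0$. For $k\ge1$, obtain $\Lambda_k$ by rounding $\Lambda$ down to multiples of $\kappa2^{-k}$. There are at most $4^{kn}$ pairs $(\Lambda_{k-1},\Lambda_k)$, and each has $\delta\le\kappa2^{1-k}$. A union bound and the convergence of $\sum_k2^{-k}\sqrt k$ prove (18).

By (1) and (18), $\|A\|_4\lesssim1$ at every fixed point. Also $\|A\|_3^3\le\|A\|_F\|A\|_4^2\lesssim\sqrt n$. Theorems 1 and 2 finish the proof. ∎

## 10. Sharpness

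**The exponents.** Choose a density $q=e^{-U}$ with mean $0$, variance $1$, third moment $s\ne0$, and $0<a\le U''\le\kappa$. Let $C$ be the $2\times2$ correlation matrix with small off-diagonal entry $\rho$. Set $S^{-1}=C^{-1}-(1-a)I$ and $\psi_i(x)=U(x)-ax^2/2$.

The EP Gaussian is then $N(0,C)$, and both tilted densities equal $q$. Mehler's formula gives the Taylor coefficients at $\rho=0$:
$$\log(Z/Z_{\rm EP})=s^2\rho^3/6+O(\rho^4),\qquad\operatorname{Cov}_\pi(y_1,y_2)-\rho=s^2\rho^2/2+O(\rho^3).$$
Direct sums of this example attain both bounds of Theorem 1, up to constants, in every even dimension.

**The threshold.** Take the Curie–Weiss model $J=\beta\mathbf 1\mathbf 1^T/n$, with $\beta>1$ and $h=0$. For constant $m_i=m$ and $\Theta_i=\theta>\beta$, (TAP) reads
$$1-m^2=\frac1\theta+\frac{\beta}{n\theta(\theta-\beta)},\qquad m=\tanh\Big(\Big(\beta-\theta+\frac1{1-m^2}\Big)m\Big).$$
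At $1/n=0$, the two nonzero roots of $m=\tanh\beta m$ give nondegenerate solutions, because $\beta(1-m^2)<1$ there. They persist for large $n$ and have $R_{ij}=O(1/n)$, while $\mathbb E\sigma=0$. So both uniqueness and the magnetization bound in Theorem 2 fail for every spectral width greater than $1$.
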